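\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ct}{{\mathcal T}}
\newcommand{\ca}{{\mathcal A}}
\newcommand{\cb}{{\mathcal B}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bPi}{{\mathbf \Pi}}
\newcommand{\Sn}{{\mathfrak S}_n}
\newcommand{\ind}{{\mathbf 1}}
\DeclareMathOperator{\Cut}{Cut}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title{Iterated cut-trees and the Continuum Random Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deleting the vertices of a tree in a random order produces a new tree on
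the same vertices, its cut-tree. We prove that $O(\log^6 n)$ iterations
of this transform turn every tree with $n$ vertices into a uniform
labelled tree, up to an error $1/n$ in total variation, and that
$(1-o(1))\log n$ iterations may be needed. In particular, the iterated
cut-trees of arbitrary trees converge to Aldous's Brownian tree and obey
the Rayleigh law for the number of cuts. If the degrees have a bounded
second moment, the local structure of the uniform tree appears after a
number of iterations that does not depend on $n$.
\end{abstract}

\keywords{continuum random tree, cut-tree, records, mixing time, entropy}
\subjclass[2020]{60C05, 60J10, 60J80}

\maketitle

\section{Introduction}

Meir and Moon \cite{mm} asked how many random cuts are needed to isolate
the root of a tree. For a uniform labelled tree with $n$ vertices, this
number divided by $\sqrt n$ has a Rayleigh limit law. Janson \cite{j}
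proved this for all conditioned critical Galton--Watson trees with finite
variance, up to a scale factor, by viewing the cuts as records. Abraham
and Delmas \cite{ad} constructed the limit on Aldous's continuum random
tree (CRT) $\ct$ as
\[
\Theta=\int_\ct\theta(x)\,m^\ct(dx),
\]
where $m^\ct$ is the mass measure and $\theta(x)$ is the time at which a
Poisson rain of cuts separates $x$ from the root.

The height of a random leaf of $\ct$ also has the Rayleigh law. The reason
is that the pieces produced by the cuts can be arranged into a new tree
with the same law as the original one, see Addario-Berry, Broutin and
Holmgren \cite{abh} and, for L\'evy trees, Abraham and Delmas \cite{ad2}.
The genealogy of all the cuts is the \emph{cut-tree} of Bertoin \cite{b}.
The CRT is a fixed point of the cut-tree transform by Bertoin and Miermont
\cite{bm}. Similar results are due to Dieuleveut \cite{d} for stable
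trees, and to Broutin and Wang \cite{bw} for $\mathbf p$-trees and their
scaling limits. The transform is inverted in \cite{bw2,adg}.

These invariance results start from a tree which already has the right
law, exactly or in the limit. Addario-Berry, Dieuleveut and Goldschmidt
\cite[Section 1.4]{adg} asked whether the fixed points of cut-tree
operations are unique and attractive, as Albenque and Goldschmidt
\cite{ag} had shown for another transformation of the CRT. The goal of
this paper is to prove attractivity for finite trees, in a form which is
uniform in the initial tree and nearly uniform in its size.

We use the transform of \cite{bw}. Given a tree $\bt$ on
$[n]=\{1,\ldots,n\}$, delete a uniform vertex $v$, construct recursively
the cut-trees of the remaining components, and join their roots to $v$,
which is the new root. A vertex $u$ is an ancestor of $x$ in the cut-tree
exactly when $u$ is deleted first on the path from $x$ to $u$. So the
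cut-tree gathers the records of $\bt$ seen from all its vertices. We
forget the root and iterate. This gives a Markov chain
$(T^{(s)},s\ge0)$, with kernel $K$, which leaves the uniform law $\pi$
invariant. The first iterates may be far from uniform: a path becomes a
binary search tree, of height of order $\log n$, whose cut-tree has height
at least of order $n/\log n$, see \cite{h}.

We prove (see Theorem \ref{theo:main}) that, for a universal constant $C$
and $n$ large,
\begin{equation}\label{eq:intro}
\max_{\bt}\,\|K^s(\bt,\cdot)-\pi\|_{TV}\le\frac1n
\qquad\text{for all } s\ge C\log^6n.
\end{equation}
If labels are ignored, $C\log^5n$ iterations are enough. From a star,
$(1-o(1))\log n$ iterations are necessary. It follows (see Corollary
\ref{cor:crt}) that for \emph{any} sequence of initial trees and
$s_n\ge C\log^6n$,
\[
T^{(s_n)}/\sqrt n\;\xrightarrow[n\to+\infty]{(d)}\;\ct,
\]
and the number of cuts needed to isolate a prescribed vertex, divided by
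$\sqrt n$, converges in law to $\Theta$. Thus repeated cutting creates the
CRT and the Rayleigh law from an arbitrary tree.

Local convergence is faster. If the degrees of the initial trees have a
bounded second moment, then $T^{(s_n)}$ converges locally to the critical
Poisson Galton--Watson tree conditioned to survive, however slowly $s_n$
tends to infinity (see Theorem \ref{theo:local}). We do not expect the
exponents $5$ and $6$ to be optimal. We also make no claim about the
iterates of the transform on real trees, which corresponds to letting $n$
tend to infinity before $s$.

Previous mixing results for trees mostly concern reversible chains which
move one edge or one leaf at a time, see for instance Anari, Liu, Oveis
Gharan and Vinzant \cite{alov} and F\'eray and Teyssier \cite{ft}. The
cut-tree chain is not reversible and acts on all scales at once. A
spectral gap alone would only give a bound of order $n\log n$. The proof
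of \eqref{eq:intro} has three steps.
\begin{itemize}
\item The partitions of a uniform tree obtained after $k$ and $j\ge k$
  deletions have maximal correlation at most $\sqrt{k/j}$. This comes
  from an exact computation for two consecutive deletions, in the spirit
  of the local-to-global arguments of Caputo \cite{c} and of Kaufman and
  Oppenheim \cite{ko}. It leads to a Poincar\'e inequality.
\item Splitting an unlabelled tree with moderate degrees at its centroid
  reveals only a polylogarithmic amount of information. By induction,
  this turns the Poincar\'e inequality into a contraction of entropy.
\item Pairs of sibling leaves act as random switches on the labels, like
  the collisions in Morris's analysis of the Thorp shuffle \cite{mo}. We
  treat them with a version, for the Hellinger distance, of the
  detectability lemma of \cite{aalv,aav}.
\end{itemize}

Section \ref{sec:frame} introduces the transform and the time reversal of
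the deletion process. Section \ref{sec:poinc} contains the correlation
bound and the Poincar\'e inequality. The convergence theorems are stated
and proved in Section \ref{sec:conv}. Computations on entropy, degrees and
random switches are postponed to Section \ref{sec:app}.

\section{The cut-tree transform and the deletion process}
\label{sec:frame}

\subsection{The cut-tree}

Let $W$ be a set with $m$ elements. We denote by $\T_W$ the set of the
$m^{m-2}$ unrooted trees with vertex set $W$, and by $\pi$ the uniform law
on $\T_W$. Let $T\in\T_W$ and let $\sigma=(v_1,\ldots,v_m)$ be an ordering
of $W$. For $0\le k\le m$, we set $S_k=\{v_1,\ldots,v_k\}$. We denote by
$F_k$ the forest induced by $T$ on $W\setminus S_k$, and by $\Pi_k$ the
partition of $W\setminus S_k$ into the components of $F_k$, called blocks.
Notice that $\Pi_k$ determines $S_k$. We set
\[
\bPi=(\Pi_0,\ldots,\Pi_m).
\]
The deletion of $v_{k+1}$ replaces its block by a possibly empty family of
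blocks of $\Pi_{k+1}$. We denote their number by $d_k$. It is the degree
of $v_{k+1}$ in $F_k$, so that $\sum_kd_k=m-1$. The tree $\Cut(T,\sigma)$
is obtained by joining, for every $k$, the vertex $v_{k+1}$ to the first
vertex of each of these $d_k$ blocks. It is a function of $\bPi$. The
kernel $K(\bt,\cdot)$ is the law of $\Cut(\bt,\sigma)$ for a uniform
ordering $\sigma$. It commutes with the permutations of $W$.

The law $\pi$ is invariant, see \cite[Theorem 4.10]{bw}. Indeed, consider
a tree rooted at $r$, and let $m_v$ be the size of its subtree above $v$.
It is a possible cut-tree, rooted at $v_1$, of exactly $\prod_{v\ne r}m_v$
trees, and each of them produces it with probability $\prod_v m_v^{-1}$.
The product of these two numbers is always $1/m$.

From now on, $T$ has law $\pi$, and $\sigma$ is uniform and independent of
$T$. A function $f$ on $\T_W$ is identified with the random variable
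$f(T)$. The iterated chain is always written $(T^{(s)},s\ge0)$.

\subsection{Time reversal}

The process $(F_k)$ is a Markov chain, since each step deletes a uniform
vertex. For a family $J$ of blocks, let $\|J\|$ be their total number of
vertices. Let $p_N$ be the law of the family obtained by keeping each
block independently with probability $1/N$.

\begin{lem}\label{lem:back}
Let $0\le k<m$ and $N=k+1$.
\begin{itemize}
\item[(i)] Given $\Pi_k$, the forest $F_k$ is uniform among the forests
  whose partition is $\Pi_k$.
\item[(ii)] Let $v\in S_{k+1}$ and $J\subset\Pi_{k+1}$. Given
  $F_{k+1},\ldots,F_m$, the probability that $\Pi_k$ is obtained from
  $\Pi_{k+1}$ by merging $v$ with the blocks of $J$ is
  \[
  \frac{1+\|J\|}{m}\;p_N(J).
  \]
\item[(iii)] Given $\bPi$ and $F_{k+1}$, the neighbours of $v_{k+1}$ in
  $F_k$ are independent and uniform in their respective blocks of
  $\Pi_{k+1}$.
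\end{itemize}
\end{lem}

\begin{proof}
For $k=0$, (i) and (ii) are clear. We check by induction on $k\ge1$ that
$\P(F_k=F)$ is proportional to $\prod_B(k|B|)$, where $B$ runs over the
blocks of $F$. For $k=1$, this counts the choices of the neighbours of
$v_1$. Assume it holds for $k$, and fix $F_{k+1}$. The forests $F_k$
corresponding to $(v,J)$ have total weight
\[
k(1+\|J\|)\prod_{B\in J}|B|\prod_{B\notin J}(k|B|)
=k(1+\|J\|)\,p_N(J)\prod_{B\in\Pi_{k+1}}(N|B|).
\]
Since $\sum_{v,J}(1+\|J\|)p_N(J)=N+(m-N)=m$, this gives the induction
step, as well as (i) and (ii). For (iii), the pairs $(T,\sigma)$ with a
given $\bPi$ are equally likely. They are obtained by choosing freely, for
every $k$, one neighbour of $v_{k+1}$ in each of the $d_k$ new blocks.
\end{proof}

\subsection{Entropy}

For a random variable $f\ge0$, we set
$\Ent(f)=\E[f\log f]-\E[f]\log\E[f]$, and we define $\Ent(f\,|\,\cdot)$
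with conditional expectations. The functional $\Ent$ is convex and
homogeneous. For $f\ge0$ on $\T_W$, we set
\[
\Lambda(f)=\E[\Ent(f\,|\,\bPi)]=\Ent(f)-\Ent(\E[f\,|\,\bPi]).
\]
If a law $\nu$ has density $f$ with respect to $\pi$, then $\nu K$ has
density $K^*f(\bt)=\E[f\,|\,\Cut(T,\sigma)=\bt]$. As the cut-tree is a
function of $\bPi$, Jensen's inequality gives
\begin{equation}\label{eq:loss}
\Lambda(f)\le\Ent(f)-\Ent(K^*f),\qquad
\E[\Var(f\,|\,\bPi)]\le\Var(f)-\Var(K^*f).
\end{equation}

\section{A Poincar\'e inequality}
\label{sec:poinc}

Let $b_\Delta(\bt)$ be the number of vertices of $\bt$ with degree larger
than $\Delta$. This section proves that a function of $T$ cannot be almost
determined by $\bPi$, unless it charges trees with large degrees.

\begin{theo}\label{theo:poinc}
There is a universal constant $C_0\ge 1$ such that, for all $m\ge1$,
$\Delta\ge1$ and $f:\T_W\to\R$,
\[
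\Var(f)\le C_0\Big(\Delta\,\E[\Var(f\,|\,\bPi)]+m\,\E[f^2b_\Delta]\Big).
\]
\end{theo}

\subsection{Correlation of the partitions}

\begin{lem}\label{lem:two}
Let $1\le k\le m-2$, and work conditionally on $F_{k+2},\ldots,F_m$. For
every centered function $g$ of $\Pi_{k+1}$, we have
\[
\E\big[\E[g\,|\,\Pi_k]^2\big]\le\frac{k}{2(k+1)}\,\E[g^2].
\]
\end{lem}

\begin{proof}
We set
\[
N=k+2,\qquad \eta=\frac1{N-1},\qquad
\tau=\frac{1-\eta}2=\frac k{2(k+1)}\cdot
\]
Give the blocks of $\Pi_{k+2}$ independent uniform colours in $S_{k+2}$,
and let $J_v$ be the family of blocks with colour $v$. We view $g$ as a
function of the pair $(v,J)$ of Lemma \ref{lem:back}, and we set
\[
y_v=1+\|J_v\|,\qquad g_v=g(v,J_v),\qquad G_v=y_vg_v.
\]
We have $\sum_vy_v=m$ and, by Lemma \ref{lem:back} (ii),
\begin{equation}\label{eq:moments}
\sum_v\E[G_v]=m\,\E[g]=0,\qquad \sum_v\E[y_vg_v^2]=m\,\E[g^2].
\end{equation}

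Suppose that $v$ is restored first and merged with $J$. Then $w$ is
restored and merged with a family $J'\subset\Pi_{k+2}\setminus J$, and
possibly with the block of $v$. By Lemma \ref{lem:back} (ii), this has
probability
\[
\frac{\P(J_v=J,\,J_w=J')}{m^2}\times
\begin{cases}
(1-\eta)\,y_vy_w&\text{if $v$ and $w$ end in different blocks,}\\
\eta\,y_v(y_v+y_w)&\text{if they end in the same block.}
\end{cases}
\]
In the first case, $\Pi_k$ determines $(v,J)$ and $(w,J')$ but not their
order. The two orders are equally likely, so
$\E[g\,|\,\Pi_k]=(g_v+g_w)/2$. In the second case, $\Pi_k$ only
determines $\{v,w\}$ and $I=J\cup J'$. This value of $\Pi_k$ has
probability $\eta\,m^{-2}(2+\|I\|)^2\,\P(J_v\cup J_w=I)$, and
\[
\E[g\,|\,\Pi_k]=\frac{\E[G_v+G_w\,|\,J_v\cup J_w=I]}{2+\|I\|}\cdot
\]
With sums over ordered pairs, we obtain
\begin{multline*}
m^2\,\E\big[\E[g\,|\,\Pi_k]^2\big]
=\frac\tau2\sum_{v\ne w}\E\big[y_vy_w(g_v+g_w)^2\big]\\
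+\frac\eta2\sum_{v\ne w}\E\big[\E[G_v+G_w\,|\,J_v\cup J_w]^2\big].
\end{multline*}
Since $\sum_{w\ne v}y_w=m-y_v$, it follows from \eqref{eq:moments} that
this equals $\tau m^2\E[g^2]+Q$, where
\[
Q=-\tau\sum_v\E[G_v^2]+\tau\sum_{v\ne w}\E[G_vG_w]
+\frac\eta2\sum_{v\ne w}\E\big[\E[G_v+G_w\,|\,J_v\cup J_w]^2\big].
\]
It remains to show that $Q\le0$.

We expand $G_v=\sum_{H\subset\Pi_{k+2}}\hat G_v(H)\chi_H^v$ in the
orthonormal basis
\[
\chi^v_H=\prod_{B\in H}\frac{N\ind_{\{B\in J_v\}}-1}{\sqrt{N-1}}\cdot
\]
For $v\ne w$, we have
$\E[\chi_H^v\chi_{H'}^w]=(-\eta)^{|H|}\ind_{\{H=H'\}}$. Moreover,
$\chi_H^v$ and $\chi_H^w$ have the same conditional expectation given
$J_v\cup J_w$, namely
\[
\prod_{B\in H}\frac{(N/2)\ind_{\{B\in J_v\cup J_w\}}-1}{\sqrt{N-1}}\cdot
\]
These products are orthogonal for distinct $H$ and have second moment
$\tau^{|H|}$. Hence $Q=\sum_HQ_H$ where, with $h=|H|$,
$\alpha=\sum_v\hat G_v(H)^2$ and $\beta=(\sum_v\hat G_v(H))^2$,
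\[
Q_H=-\tau\alpha+\tau(-\eta)^h(\beta-\alpha)
+\eta\tau^h\big((N-2)\alpha+\beta\big).
\]
This is an affine function of $\beta\in[0,N\alpha]$. Set
$\psi(i)=2\tau^i-1-(-\eta)^i$. We have $\psi(0)=0$, and $\psi(i)\le0$ for
$i\ge1$ because $2\tau^i\le1-\eta$. Using $\eta(N-2)=2\tau$, we find
\[
Q_H=\tau\alpha\,\psi(h)\ \text{ if }\beta=0,\qquad
Q_H=\tau\alpha\,\psi(h-1)\ \text{ if }\beta=N\alpha\text{ and }h\ge1.
\]
So $Q_H\le0$ for $h\ge1$. For $h=0$, we have $\beta=0$ by
\eqref{eq:moments}, and thus $Q_\emptyset=0$.
\end{proof}

\begin{prop}\label{prop:corr}
Let $1\le k\le j\le l\le m$. If $h$ is a function of $(\Pi_k,F_l)$ such
that $\E[h\,|\,F_l]=0$, then
\[
\E\big[\E[h\,|\,F_j,F_l]^2\big]\le\frac kj\,\E[h^2].
\]
\end{prop}

\begin{proof}
We may assume that $j<l$. For $k\le i\le l$, set
$h_i=\E[h\,|\,F_i,\ldots,F_m]$. By Lemma \ref{lem:back} (ii), $h_i$ is a
function of $(\Pi_i,F_l)$. We have $h_k=h$ and $h_l=0$. Set
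$\delta_i=\E[(h_i-h_{i+1})^2]$. For $i\le l-2$, the Cauchy--Schwarz
inequality and Lemma \ref{lem:two}, with $g=h_{i+1}-h_{i+2}$, give
\[
\delta_{i+1}^2=\E[g\,(h_i-h_{i+2})]^2
\le\frac i{2(i+1)}\,\delta_{i+1}(\delta_i+\delta_{i+1}).
\]
Thus $(i+2)\delta_{i+1}\le i\delta_i$, which means that $i(i+1)\delta_i$
is non-increasing. With $c=j(j+1)\delta_j$, we deduce that
\[
\sum_{j\le i<l}\delta_i\le\frac cj\qquad\text{and}\qquad
\sum_{k\le i<j}\delta_i\ge c\Big(\frac1k-\frac1j\Big).
\]
The first sum is $\E[h_j^2]$, and the two sums add up to $\E[h^2]$. The
result follows.
\end{proof}

\subsection{Resampling inside the blocks}

We fix $f:\T_W\to\R$ and we set
\[
f_k=\E[f\,|\,F_k]=\E[f\,|\,F_k,\ldots,F_m],\qquad
\ell_k=f_k-\E[f_k\,|\,\Pi_k,F_{k+1}],\qquad e_k=\E[d_k\ell_k^2].
\]

\begin{lem}\label{lem:sum}
We have $\sum_{k<m}e_k\le\Delta\,\E[\Var(f\,|\,\bPi)]+m\,\E[f^2b_\Delta]$.
\end{lem}

\begin{proof}
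The $\sigma$-fields generated by $(\bPi,F_k)$ decrease with $k$. The
variable $\ell_k$ is a function of $(\bPi,F_k)$, and
$\E[\ell_k\,|\,\bPi,F_{k+1}]=0$ by Lemma \ref{lem:back} (iii). So the
$\ell_k$ are orthogonal to each other and to the functions of $\bPi$.
Since $\E[f\ell_k]=\E[f_k\ell_k]=\E[\ell_k^2]$, Bessel's inequality gives
$\sum_k\E[\ell_k^2]\le\E[\Var(f\,|\,\bPi)]$.

As $d_k$ is a function of $(\Pi_k,F_{k+1})$, we also have
\[
\E[d_k\ind_{\{d_k>\Delta\}}\ell_k^2]
\le\E[d_k\ind_{\{d_k>\Delta\}}f_k^2]
\le\E[d_k\ind_{\{d_k>\Delta\}}f^2].
\]
We conclude with $\sum_kd_k\ind_{\{d_k>\Delta\}}\le m\,b_\Delta(T)$.
\end{proof}

We shall use that the bases-exchange walk on a matroid of rank $r$ has
spectral gap at least $1/r$, see \cite[Theorem 1.1 and Section 1.1]{alov}.
In other words, if $X$ is a uniform basis and $\bar g(Y)$ is the average
of $g$ over the bases containing $Y$, then
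\begin{equation}\label{eq:alov}
\Var(g(X))\le\E\Big[\sum_{e\in X}
\big(g(X)-\bar g(X\setminus e)\big)^2\Big].
\end{equation}
Since the mean minimizes the quadratic error, \eqref{eq:alov} remains true
if $\bar g$ is replaced by any other function.

\begin{lem}\label{lem:es}
For $0\le k<l\le m$, we have
$\E[\Var(f_k\,|\,\Pi_k,F_l)]\le2(l-k)\,e_k$.
\end{lem}

\begin{proof}
Write $f_k=g(F_k)$. Throughout the proof we condition on $\Pi_k$. Removing
an edge $e$ from $F_k$ splits a block into two parts $B$ and $B'$. By
Lemma \ref{lem:back} (i), given $F_k\setminus e$, the ends $x\in B$ and
$y\in B'$ of $e$ are independent and uniform. Let $\bar g(F_k\setminus e)$
be the average of $g$ over both ends.

The set $D=S_l\setminus S_k$ is independent of $F_k$, and it meets a given
edge with probability at most $2(l-k)/(m-k)$. Given $F_l$, the edges of
$F_k$ which meet $D$ form a uniform basis of a minor of a graphic matroid.
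We apply \eqref{eq:alov} to this basis, with the function $\bar g$ just
defined, and we average over $D$:
\[
\E[\Var(f_k\,|\,\Pi_k,F_l)]\le\frac{2(l-k)}{m-k}\,
\E\Big[\sum_{e\in F_k}\big(g(F_k)-\bar g(F_k\setminus e)\big)^2\Big].
\]

For a vertex $x$, let $g^x(F_k)$ be the average of $g$ over the forests
with partition $\Pi_k$ which coincide with $F_k$ once $x$ is deleted. Fix
$F_k\setminus e$. The variance of $g$ in $(x,y)$ is at most the sum of its
mean variances in $x$ and in $y$. The quantity $g^x(F_k)$ does not depend
on $y$, and $g^y(F_k)$ does not depend on $x$. So this variance is at most
the mean of $(g-g^x)^2+(g-g^y)^2$. Summing over the edges, we get
\begin{align*}
\E\Big[\sum_{e\in F_k}\big(g(F_k)-\bar g(F_k\setminus e)\big)^2\Big]
&\le\E\Big[\sum_{x\notin S_k}\deg_{F_k}(x)
\big(g(F_k)-g^x(F_k)\big)^2\Big]\\
&=(m-k)\,\E[d_k\ell_k^2],
\end{align*}
because $v_{k+1}$ is uniform on $W\setminus S_k$ given $F_k$.
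\end{proof}

\subsection{Proof of Theorem \ref{theo:poinc}}

Set $a_k=\Var(f_k)$ for $k\le m$ and $a_k=0$ for $k>m$. This sequence is
non-increasing, with $a_0=\Var(f)$ and $a_m=0$. Let $A=2^{20}$. For
$1\le k<m$, we set $j=\min(8k,m)$, $l=\min(Ak,m)$ and
\[
h=\E[f_k\,|\,\Pi_k,F_l]-f_l.
\]
By orthogonality and Lemma \ref{lem:es}, we have
$a_k-a_l\le2Ak\,e_k+\E[h^2]$. By Proposition \ref{prop:corr},
\[
\E[h^2]=\E[h(f_k-f_j)]+\E[h(f_j-f_l)]
\le\E[h^2]^{1/2}\Big(\sqrt{a_k-a_j}+\sqrt{(a_j-a_l)/8}\Big).
\]
This also holds when $8k>m$, since then $f_j=f_l$. Hence
$\E[h^2]\le2(a_k-a_j)+(a_k-a_l)/4$, and
\begin{equation}\label{eq:window}
\frac34\,(a_k-a_{Ak})\le2Ak\,e_k+2(a_k-a_{8k}).
\end{equation}

We now divide by $k$ and sum. For an integer $\lambda\ge2$, we have
\[
\sum_{k\ge1}\frac{a_k-a_{\lambda k}}k
=\sum_{i\ge1}(a_i-a_{i+1})\,w_\lambda(i),
\qquad\text{with}\qquad
w_\lambda(i)=\sum_{i/\lambda<k\le i}\frac1k\cdot
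\]
Notice that $w_8(i)\le1+\log8\le7/2$ for all $i$, and that
$w_A(i)\ge\log(A/2)\ge12$ for $i\ge A$. So \eqref{eq:window} implies
\[
9a_A\le2A\sum_{1\le k<m}e_k+7a_0.
\]
As $\Pi_0$ is trivial, Lemma \ref{lem:es} with $k=0$ gives
$a_0-a_A\le2A\,e_0$. Therefore $a_0\le9A\sum_{k<m}e_k$. Lemma
\ref{lem:sum} ends the proof, with $C_0=9A$. \qed

\section{Convergence of the iterated cut-trees}
\label{sec:conv}

\subsection{Statement of the main results}

We consider the chain $(T^{(s)},s\ge0)$ on $\T_{[n]}$. The \emph{shape} of
a tree is its isomorphism class. Let $\rho_n(s)$ be the maximum over the
initial tree of the total variation distance between the law of $T^{(s)}$
and $\pi$. Let $\bar\rho_n(s)\le\rho_n(s)$ be the same quantity for the
laws of the shapes. Both are non-increasing in $s$.

\begin{theo}\label{theo:main}
There is a universal constant $C$ such that the following holds.
\begin{itemize}
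\item[(i)] For $n$ large enough and $s\ge C\log^5n$, we have
  $\bar\rho_n(s)\le n^{-7}$.
\item[(ii)] For $n$ large enough and $s\ge C\log^6n$, we have
  $\rho_n(s)\le1/n$.
\item[(iii)] For every $\varepsilon\in(0,1)$, we have
  $\lim_{n\to+\infty}\bar\rho_n(\lfloor(1-\varepsilon)\log n\rfloor)=1$.
\end{itemize}
\end{theo}

By (ii), limit theorems in law for uniform trees carry over to iterated
cut-trees. Those of Aldous \cite{a} and Janson \cite{j}, together with the
identification of Janson's limit in \cite[Theorem 3.2]{ad}, give the next
result. Here $\ct$ is coded by twice a normalized Brownian excursion, and
cuts fall on $\ct$ at rate one per unit length.

\begin{cor}\label{cor:crt}
Start the chain from an arbitrary tree $\bt_n\in\T_{[n]}$ and let
$s_n\ge C\log^6n$. Then $T^{(s_n)}/\sqrt n$, rooted at the vertex $1$,
converges in law to $\ct$ for the Gromov--Hausdorff topology. Let $X_n$ be
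the number of random edge cuts needed to isolate the vertex $1$ in
$T^{(s_n)}$. The conditional law of $X_n/\sqrt n$ given $T^{(s_n)}$
converges in distribution to that of $\Theta$ given $\ct$. In particular,
the limit law of $X_n/\sqrt n$ has density
$xe^{-x^2/2}\ind_{\{x>0\}}$.
\end{cor}

Let $H_s$ be the relative entropy of the shape of $T^{(s)}$ with respect
to the shape of a uniform tree.

\begin{theo}\label{theo:local}
Let $D\ge1$, and assume that the initial tree $\bt_n$ satisfies
$\sum_x\deg(x)^2\le Dn$. There is a constant $C_D$, depending only on $D$,
such that for all $n\ge2$ and $s\ge1$,
\[
H_s\le C_D\,n\,s^{-1/12}.
\]
If $s_n\to+\infty$, then $T^{(s_n)}$ converges locally in probability to
the critical Poisson Galton--Watson tree conditioned to survive.
\end{theo}

Below, $C$ denotes universal constants which may change from line to line.
We often use the following remark. If $\kappa\ge1$, $\varepsilon\ge0$ and
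a non-negative sequence satisfies
$x_s\le\kappa(x_s-x_{s+1})+\varepsilon$ for all $s\ge s'$, then
\begin{equation}\label{eq:rec}
x_{s'+j}\le e^{-j/\kappa}x_{s'}+\varepsilon\qquad\text{for all }j\ge0.
\end{equation}

\subsection{Decomposition at the centroid}

Let $|W|=m\ge2$. A centroid of $T$ is a vertex whose deletion leaves
components of size at most $m/2$. Either there is one centroid, and we let
$E_0$ be the set of its edges, or there are two adjacent ones, and $E_0$
consists of the edge between them. Removing $E_0$ leaves trees
$T_1,\ldots,T_p$ on vertex sets $W_1,\ldots,W_p$. Each $W_i$ has at most
$m/2$ elements, and exactly one of them, say $z_i$, is incident to $E_0$.
We set
\[
Z=(E_0,\{W_1,\ldots,W_p\}).
\]
Changing the trees $T_i$ does not change $Z$. So, given $Z$, they are
independent and uniform.

Let $R\subset W$ be a set of marks. A function on $\T_W$ is
\emph{$R$-symmetric} if it is invariant under the permutations of $W$
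which fix each element of $R$. For $\kappa\ge0$ and a function $c\ge0$ on
$\T_W$, we say that $(W,R)$ satisfies $\mathrm I(\kappa,c)$ if
\[
\Ent(f)\le\kappa\,\Lambda(f)+\E[fc]
\qquad\text{for every $R$-symmetric } f\ge0.
\]
We set $R_i=(R\cap W_i)\cup\{z_i\}$. The next two lemmas deal with the two
terms of
\begin{equation}\label{eq:split}
\Ent(f)=\Ent(\E[f\,|\,Z])+\E[\Ent(f\,|\,Z)].
\end{equation}

\begin{lem}\label{lem:orbit}
If $f\ge0$ is $R$-symmetric and $\E[f]=1$, then
$\E[f\,|\,Z]\le m^{|R|+5p}$.
\end{lem}

\begin{proof}
The function $\E[f\,|\,Z]$ has mean $1$ and is constant on the orbits of
the permutations fixing the marks. So it is enough to bound from below the
probability of an orbit. Set $m_i=|W_i|$. A given value of $Z$ has
probability $m^{2-m}\prod_im_i^{m_i-2}$, and at most $p!\prod_im_i!$
permutations preserve it. The probability of its orbit is thus at least
\[
\frac{(m-|R|)!}{p!\,m^{m-2}}\prod_{i=1}^p\frac{m_i^{m_i-2}}{m_i!}
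\ge\frac{m^{-|R|}}{p!}\prod_{i=1}^p\frac1{e\,m_i^{5/2}}
\ge m^{-|R|-5p}.
\]
We used $(a/e)^a\le a!\le e\sqrt a\,(a/e)^a$, then $p!\le m^p$ and
$e\le m^{3/2}$.
\end{proof}

\begin{lem}\label{lem:tensor}
Assume that, for every value of $Z$, each $(W_i,R_i)$ satisfies
$\mathrm I(\kappa,c_i)$ for some function $c_i$, which may depend on $Z$.
Then, for every $R$-symmetric $f\ge0$,
\[
\E[\Ent(f\,|\,Z)]\le\kappa\,\Lambda(f)
+\E\Big[f\sum_{i=1}^pc_i(T_i)\Big].
\]
\end{lem}

\begin{proof}
This is the classical tensorization argument for the contraction of
entropy. Let $Y_i$ be the sequence of partitions associated with $T_i$ and
with the restriction of $\sigma$ to $W_i$, and let $Y=(Y_1,\ldots,Y_p)$.
We first work given $Z$, so that the pairs $(T_i,Y_i)$ are independent.
Set $g_i=\E[f\,|\,T_{\le i}]$. By the chain rule,
\begin{align*}
\Ent(f)&=\sum_i\E[\Ent(g_i\,|\,T_{<i})],\\
\Ent(\E[f\,|\,Y])
&=\sum_i\E\big[\Ent(\E[f\,|\,Y_{\le i}]\,|\,Y_{<i})\big]
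\le\sum_i\E\big[\Ent(\E[g_i\,|\,T_{<i},Y_i]\,|\,T_{<i})\big].
\end{align*}
The inequality comes from the convexity of $\Ent$: as a function of $Y_i$,
$\E[f\,|\,Y_{\le i}]$ is the average of $\E[g_i\,|\,T_{<i},Y_i]$ over the
law of $T_{<i}$ given $Y_{<i}$. For fixed $T_{<i}$, the function $g_i$ of
$T_i$ is $R_i$-symmetric. We apply $\mathrm I(\kappa,c_i)$ to it and sum
over $i$. After averaging over $Z$, this gives
\[
\E[\Ent(f\,|\,Z)]\le\kappa\,\E[\Ent(f\,|\,Z,Y)]
+\E\Big[f\sum_ic_i(T_i)\Big].
\]
Given $(Z,Y)$, the way in which $\sigma$ interleaves the sets $W_i$ is
independent of $T$. Moreover, $(Z,Y,\sigma)$ determines $\bPi$. Hence
$\E[\Ent(f\,|\,Z,Y)]=\E[\Ent(f\,|\,Z,Y,\sigma)]\le\Lambda(f)$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main} (i)}

In this section and the next one, $n$ is large and we set
\[
\Delta=3\lceil20\log n\rceil\qquad\text{and}\qquad b=b_\Delta.
\]
The following lemma is proved in Section \ref{sec:deg}, together with
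Theorem \ref{theo:main} (iii).

\begin{lem}\label{lem:deg}
For every initial tree and $s\ge\Delta\log n$, we have
$\E[b(T^{(s)})]\le3n^{-19}$. The same bound holds for the mean of $b$
under $\pi$.
\end{lem}

\begin{prop}\label{prop:ent}
The pair $([n],\emptyset)$ satisfies $\mathrm I(C\log^4n,\,n^3b)$.
\end{prop}

\begin{proof}
Set $\Gamma=11\Delta\log n$ and $\gamma=2(2+\Gamma)C_0\Delta$. We prove by
induction on $j$ that $(W,R)$ satisfies $\mathrm I(j\gamma,\,2jn^2b)$
whenever $|W|\le\min(2^j,n)$ and $|R|\le\Delta-j$. The proposition follows
by taking $j=\lceil\log_2n\rceil$.

There is nothing to prove if $|W|=1$. Otherwise, let $f\ge0$ be
$R$-symmetric with $\E[f]=1$, and set $u=\E[f\,|\,Z]$. If $p\le\Delta+1$,
then $\log u\le\Gamma$ by Lemma \ref{lem:orbit}. If $p>\Delta+1$, then
$b(T)\ge1$, and we use that $\log u\le\log|\T_W|\le n^2$. By Lemma
\ref{lem:elem} (ii),
\[
\Ent(u)\le(2+\Gamma)\,\E[(\sqrt u-1)^2]+n^2\,\E[fb].
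\]
By Jensen's inequality,
$\E[(\sqrt u-1)^2]\le2-2\E[\sqrt f]\le2\Var(\sqrt f)$. Theorem
\ref{theo:poinc} and Lemma \ref{lem:elem} (i) give
\[
\Var(\sqrt f)\le C_0\big(\Delta\,\Lambda(f)+n\,\E[fb]\big).
\]
As $n$ is large, we get $\Ent(u)\le\gamma\Lambda(f)+2n^2\E[fb]$.

The induction hypothesis for $j-1$ applies to each $(W_i,R_i)$, and
$\sum_ib(T_i)\le b(T)$. So Lemma \ref{lem:tensor} bounds the second term
of \eqref{eq:split} by $(j-1)(\gamma\Lambda(f)+2n^2\E[fb])$. This
completes the induction.
\end{proof}

We relabel the initial tree uniformly at random, which does not change the
laws of the shapes. The density $f^{(s)}$ of $T^{(s)}$ is then
$\emptyset$-symmetric, and $H_s=\Ent(f^{(s)})\le n\log n$. By Proposition
\ref{prop:ent}, Lemma \ref{lem:deg} and \eqref{eq:loss}, we have for
$s\ge\Delta\log n$:
\[
H_s\le C\log^4n\,(H_s-H_{s+1})+3n^{-16}.
\]
By \eqref{eq:rec}, there is a time $s_0\le C\log^5n$, which does not
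depend on the initial tree, such that $H_{s_0}\le4n^{-16}$. Pinsker's
inequality gives $\bar\rho_n(s_0)\le n^{-7}$. \qed

\subsection{Proof of Theorem \ref{theo:main} (ii)}

Let $M$ be a set of disjoint pairs of $[n]$. The \emph{switch along $M$}
is the random permutation which exchanges each pair of $M$ independently
with probability $1/2$. Let $P_M$ be the mean of its permutation matrix.
This is an orthogonal projection of $\R^n$, and
\begin{equation}\label{eq:proj}
|P_Mw|^2=|w|^2-\frac12\sum_{\{x,y\}\in M}(w_x-w_y)^2.
\end{equation}
We call a sequence $(M_1,\ldots,M_L)$ \emph{good} if all the entries of
$P_{M_1}\cdots P_{M_L}$ are at least $1/(2n)$. For a random element $\Xi$
of the symmetric group $\Sn$, let $H(\Xi)$ be its relative entropy with
respect to the uniform law. The next lemma is proved in Section
\ref{sec:switch}.

\begin{lem}\label{lem:switch}
Let $(M_1,\ldots,M_L)$ be a deterministic good sequence and let $\xi_j$ be
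the switch along $M_j$. If $\Xi,\xi_1,\ldots,\xi_L$ are independent, then
\[
H(\Xi\,\xi_1\cdots\xi_L)\le\Big(1-\frac1{CL\log n}\Big)H(\Xi).
\]
\end{lem}

For $\bt\in\T_{[n]}$, let $M(\bt)$ be the set of pairs of leaves with a
common neighbour of degree $3$. These pairs are disjoint for $n\ge5$, and
exchanging one of them is an automorphism of $\bt$.

\begin{lem}\label{lem:typ}
There are $s_1\le C\log^2n$ and a set $\ca\subset\T_{[n]}$, invariant
under relabelling, such that $\pi(\ca)\ge1-75n^{-5}$ and, for all
$\bt\in\ca$ and $x\ne y$,
\begin{equation}\label{eq:typ}
\P\big(\{x,y\}\in M(T^{(s_1)})\,\big|\,T^{(0)}=\bt\big)\ge\frac1{30n}\cdot
\end{equation}
\end{lem}

\begin{proof}
Let $0\le f\le1$ and $V_s=\Var((K^*)^sf)$. Theorem \ref{theo:poinc}, Lemma
\ref{lem:deg} and \eqref{eq:loss} give
$V_s\le C_0\Delta(V_s-V_{s+1})+3C_0n^{-18}$. By \eqref{eq:rec}, we have
$V_{s_1}\le n^{-16}$ for some $s_1\le C\log^2n$ which does not depend on
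$f$. So, for the chain started from $\pi$ and all sets of trees $U$, $U'$,
\[
\big|\P(T^{(0)}\in U,\,T^{(s_1)}\in U')-\pi(U)\pi(U')\big|\le n^{-8}.
\]
Fix $x\ne y$ and take $U'=\{\bt;\ \{x,y\}\in M(\bt)\}$. Removing $x$ and
$y$ from such a tree leaves a tree on $n-2$ vertices with a distinguished
leaf. Hence
\[
\pi(U')=\frac{(n-2)(n-3)^{n-4}}{n^{n-2}}\sim\frac{e^{-3}}n,
\]
and $\pi(U')\ge1/(25n)$ for $n$ large. Take for $U$ the set of trees for
which \eqref{eq:typ} fails for this pair. We get
$\pi(U)/(150n)\le n^{-8}$. The set $\ca$ of trees which satisfy
\eqref{eq:typ} for all pairs has the required properties.
\end{proof}

We fix the initial tree, and we set $\hat T_j=T^{(s_0+js_1)}$,
$M_j=M(\hat T_j)$ and $L=\lceil400\log n\rceil$. By part (i) of the
theorem, $\P(\hat T_j\notin\ca)\le76n^{-5}$ for all $j\ge0$.

We first check that $L$ consecutive sets $M_j$ form a good sequence with
high probability. If $w\in\R^n$ has zero sum, then
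$\sum_{x<y}(w_x-w_y)^2=n|w|^2$. So, by \eqref{eq:proj} and
\eqref{eq:typ}, on the event $\{\hat T_{j-1}\in\ca\}$,
\[
\E\big[|P_{M_j}w|^2\,\big|\,\hat T_0,\ldots,\hat T_{j-1}\big]
\le\frac{59}{60}\,|w|^2.
\]
We iterate this bound, starting from each of the $n$ vectors
$\ind_{\{x\}}-1/n$. With $P=P_{M_{j+L}}\cdots P_{M_{j+1}}$, we obtain
\[
\E\Big[\ind_{\{\hat T_j,\ldots,\hat T_{j+L-1}\in\ca\}}
\sum_{x,y}\big(P(x,y)-1/n\big)^2\Big]\le n\,(59/60)^L\le n^{-5}.
\]
The transpose of $P$ is $P_{M_{j+1}}\cdots P_{M_{j+L}}$. By Markov's
inequality, $(M_{j+1},\ldots,M_{j+L})$ is thus good with probability at
least $1-4n^{-3}-76Ln^{-5}\ge1-5n^{-3}$.

Given the whole chain, let $\xi_1,\xi_2,\ldots$ be independent switches
along $M_1,M_2,\ldots$, and set $\Xi_j=\xi_1\cdots\xi_j$, with $\Xi_0$ the
identity. Since $\xi_j$ is an automorphism of $\hat T_j$, the relabelled
trees satisfy
\[
\Xi_j\cdot\hat T_j=\Xi_{j-1}\cdot\hat T_j.
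\]
As $K$ commutes with permutations, the law of the right-hand side given
$(\hat T_i,\Xi_i)_{i<j}$ is
$K^{s_1}(\Xi_{j-1}\cdot\hat T_{j-1},\cdot)$. By induction,
$\Xi_j\cdot\hat T_j$ has the same law as $\hat T_j$.

Let $j^*=L\lceil C'\log^3n\rceil$, where $C'$ is a large constant, and
divide $(M_1,\ldots,M_{j^*})$ into consecutive sequences of length $L$.
With probability at least $1-n^{-2}$, all of them are good. On this event,
we apply Lemma \ref{lem:switch} to each of them, conditionally on the
chain. Since $H(\Xi_0)\le n\log n$, the conditional law of $\Xi_{j^*}$ has
relative entropy at most $n^{-6}$, and so it is within $n^{-3}$ of the
uniform law in total variation.

The law of $\hat T_{j^*}$ is therefore within $n^{-2}+n^{-3}$ of the law
of a uniform relabelling of $\hat T_{j^*}$. The latter is within $n^{-7}$
of $\pi$ by part (i). As $s_0+j^*s_1\le C\log^6n$, the proof is complete.
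\qed

\subsection{Proof of Theorem \ref{theo:local}}

Fix an integer $q\ge1$. If $|W|\le q$, a density on $\T_W$ is bounded by
$q^q$, and $b_q=0$. So Lemma \ref{lem:elem} and Theorem \ref{theo:poinc}
with $\Delta=q$ show that $(W,R)$ satisfies $\mathrm I(\kappa_q,0)$ for
every $R$, where $\kappa_1=0$ and $\kappa_q=Cq^3$ for $q\ge2$.

Starting from $([n],\emptyset)$, we apply the centroid decomposition
repeatedly, until all the vertex sets have at most $q$ elements. Let $\cb$
be the family of the sets which are decomposed. For $B\in\cb$, let $r_B$
be its number of marks and $p_B$ its number of parts. By Lemma
\ref{lem:orbit}, the first term of \eqref{eq:split} is at most
$\E[f\,(|R|+5p)\log m]$. By Lemma \ref{lem:tensor} and induction on the
size, $([n],\emptyset)$ satisfies $\mathrm I(\kappa_q,c)$ with
\[
c(\bt)=\sum_{B\in\cb}(r_B+5p_B)\log|B|.
\]

Let us bound $c$. The sets of $\cb$ with size in $[2^j,2^{j+1})$ are
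disjoint, so that
\[
\Sigma:=\sum_{B\in\cb}\log^2|B|\le Cn\,q^{-2/3}.
\]
Each $B\in\cb$ receives at most one new mark, and this mark belongs to at
most $\log_2|B|$ sets of $\cb$ contained in $B$. Hence
$\sum_Br_B\log|B|\le2\Sigma$. Next, either $p_B=2$, or $p_B-1$ is at most
the degree of the unique centroid of $B$, and these centroids are
distinct. As $|\cb|\le n$, we get $\sum_Bp_B^2\le8\sum_x\deg(x)^2$. By
\eqref{eq:deg2} below, the last sum has mean at most $(D+8)n$ for the tree
$T^{(s)}$. The Cauchy--Schwarz inequality gives
$\E[c(T^{(s)})]\le C_D\,n\,q^{-1/3}$.

After a uniform relabelling of the initial tree, we deduce from
\eqref{eq:loss} that, for all $s\ge0$,
\[
H_s\le\kappa_q(H_s-H_{s+1})+C_D\,n\,q^{-1/3}.
\]
The choice $q=1$ gives $H_s\le C_Dn$. Then \eqref{eq:rec}, with
$q=\lceil s^{1/4}\rceil+1$, gives the bound on $H_s$.

We turn to local convergence. Fix $r\ge1$ and a finite rooted tree $\ba$.
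In a graph on $[n]$, define the ball around $x$ as the rooted graph formed
by the edges with an end at distance less than $r$ from $x$. Let $N_\ba$
be the number of vertices whose ball is isomorphic to $\ba$. Suppose that
adding an edge $e$ changes the contribution of $x$ to $N_\ba$. Then, in
one of the two graphs, $x$ is joined to $e$ by a path of length less than
$r$ whose vertices have degree at most $|\ba|$. So $N_\ba$ is a Lipschitz
function of the edge set, with a constant which depends only on $\ba$ and
$r$.

By Pemantle and Peres \cite{pp}, a $1$-Lipschitz function of the edge set
of a uniform spanning tree on $n$ vertices exceeds its mean by $t$ with
probability at most $e^{-t^2/(8n)}$. By Grimmett \cite{g}, the mean of
$N_\ba/n$ under $\pi$ converges to the probability $\mu(\ba)$ of seeing
this ball in the critical Poisson tree conditioned to survive. Thus, for
$\varepsilon>0$, there is $\delta>0$ such that the set
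$U=\{|N_\ba/n-\mu(\ba)|>\varepsilon\}$ satisfies $\pi(U)\le e^{-\delta n}$
for $n$ large. As $U$ depends only on the shape, the entropy inequality
gives
\[
\P(T^{(s_n)}\in U)\le\frac{H_{s_n}+\log2}{\delta n}
\;\xrightarrow[n\to+\infty]{}\;0.
\]
This is the announced local convergence. \qed

\section{Appendix}
\label{sec:app}

\subsection{Computations on entropy}

The following comparisons are standard, see for instance \cite{dsc} for
closely related bounds.

\begin{lem}\label{lem:elem}
\begin{itemize}
\item[(i)] For probability densities $f$ and $g$, we have
  $\E[(\sqrt f-\sqrt g)^2]\le\E[f\log(f/g)]$. For every $f\ge0$, we have
  $\Var(\sqrt f)\le\Ent(f)$.
\item[(ii)] For $u\ge0$, we have
  $u\log u-u+1\le(2+\log^+u)(\sqrt u-1)^2$.
\end{itemize}
\end{lem}

\begin{proof}
The first bound of (i) follows from $\log(f/g)\ge2(1-\sqrt{g/f})$. The
second one follows from the first with $g=1$, by homogeneity. For (ii),
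set $u=x^2$. Both sides vanish at $x=1$, and the left-hand side has
derivative $4x\log x$. For $x\le1$, this is at least $4(x-1)$, which is
the derivative of the right-hand side. For $x\ge1$, it is at most
$4(1+\log x)(x-1)$, which is at most the derivative of the right-hand
side.
\end{proof}

\subsection{The degree of a vertex}
\label{sec:deg}

Fix a vertex $x$ and let $D_s$ be its degree in $T^{(s)}$. The number
$D'_s$ of children of $x$ in the next cut-tree is the number of its
neighbours deleted after it. Given $T^{(s)}$, it is uniform on
$\{0,\ldots,D_s\}$, and $D'_s\le D_{s+1}\le D'_s+1$. In particular,
$\E[D_{s+1}^2\,|\,D_s]\le(D_s+2)(2D_s+3)/6\le D_s^2/2+4$, so that
\begin{equation}\label{eq:deg2}
\E[D_s^2]\le D_0^2+8.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:deg}]
Let $r=\lceil20\log n\rceil\ge11$. We have
\[
\E[D_{s+1}^r\,|\,D_s=d]\le\frac1{d+1}\sum_{i=1}^{d+1}i^r.
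\]
If $d<r$, this is at most $r^r$. If $d\ge r$, it is at most
\[
(d+1)^r\Big(\frac1{r+1}+\frac1{d+1}\Big)\le\frac e6\,d^r
\le\frac{d^r}2\cdot
\]
Hence $\E[D_s^r]\le2^{-s}n^r+2r^r\le3r^r$ for $s\ge\Delta\log n$. As
$\Delta=3r$, Markov's inequality gives
$\P(D_s>\Delta)\le3^{1-r}\le3n^{-20}$. We then sum over $x$. The bound
under $\pi$ follows by invariance.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main} (iii)]
Start from a star with center $x$. For $a\in(0,1)$, we have
\[
\E[(1+D_{s+1})^{-a}\,|\,D_s=d]\le\frac1{d+1}\sum_{i=1}^{d+1}i^{-a}
\le\frac{(1+d)^{-a}}{1-a}\cdot
\]
Therefore $\P(D_s\le\log n)\le(1+\log n)^a(1-a)^{-s}n^{-a}$. For
$s\le(1-\varepsilon)\log n$, this tends to $0$ if $a$ is small enough. In
a uniform tree, a degree minus one is binomial with parameters $n-2$ and
$1/n$, so it is at least $k$ with probability at most $1/k!$. The maximal
degree of a uniform tree is thus at most $\log n$ with probability tending
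to $1$. As the maximal degree depends only on the shape, the result
follows.
\end{proof}

\subsection{Proof of Lemma \ref{lem:switch}}
\label{sec:switch}

We write $\|\cdot\|$ for the $L^2$ norm under the uniform law on $\Sn$.
For a density $\varphi$ and $x,y\in[n]$, we set
$\varphi^{xy}(g)=\varphi(g\,(x\,y))$, where $(x\,x)$ is the identity, and
\[
u(\varphi;x,y)=\big\|\sqrt\varphi-\sqrt{\varphi^{xy}}\big\|.
\]
The logarithmic Sobolev inequality for random transpositions, due to
Diaconis and Saloff-Coste \cite{dsc} and to Lee and Yau \cite{ly}, states
that
\begin{equation}\label{eq:lsi}
\Ent(\varphi)\le C\,\frac{\log n}n\sum_{x,y}u(\varphi;x,y)^2.
\end{equation}

Let $\varphi_j$ be the density of $\Xi\,\xi_1\cdots\xi_j$, and set
$u_j(x,y)=u(\varphi_j;x,y)$. We go from $\varphi_{j-1}$ to $\varphi_j$ by
applying the operators $Q_e\varphi=(\varphi+\varphi^e)/2$, for $e\in M_j$,
in some fixed order. If $Q_e$ is applied to $\varphi$ in this process, we
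set $h_j(x)=\|\sqrt\varphi-\sqrt{Q_e\varphi}\|$ for both elements $x$ of
$e$. We set $h_j(x)=0$ if $x$ is in no pair of $M_j$. The difference
$\Ent(\varphi)-\Ent(Q_e\varphi)$ is the relative entropy of $\varphi$ with
respect to $Q_e\varphi$. So Lemma \ref{lem:elem} (i) gives
\begin{equation}\label{eq:h}
\sum_{j=1}^L\sum_xh_j(x)^2\le2\big(\Ent(\varphi_0)-\Ent(\varphi_L)\big).
\end{equation}

If $e$ is disjoint from $\{x,y\}$, then $Q_e$ commutes with
$\varphi\mapsto\varphi^{xy}$. Since Markov operators contract the
Hellinger distance, $Q_e$ does not increase $u(\cdot\,;x,y)$ in this case.
In any case, by the triangle inequality, $Q_e$ increases it by at most
$2\|\sqrt\varphi-\sqrt{Q_e\varphi}\|$. Hence
\begin{equation}\label{eq:u}
u_j(x,y)\le u_{j-1}(x,y)+2h_j(x)+2h_j(y).
\end{equation}
Moreover, if $\{y,y'\}\in M_j$, then $\varphi_j^{yy'}=\varphi_j$, which
implies that $u_j(x,y')=u_j(x,y)$. Indeed, both terms vanish if
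$x\in\{y,y'\}$, and otherwise $(x\,y')=(y\,y')(x\,y)(y\,y')$.

Let $(y^x_j,0\le j\le L)$ be the Markov chain on $[n]$ started at $x$,
with successive transition matrices $P_{M_1},\ldots,P_{M_L}$. We have just
seen that $u_j(x,y_j^x)=u_j(x,y^x_{j-1})$. As $u_0(x,x)=0$, we deduce from
\eqref{eq:u} and the Cauchy--Schwarz inequality that
\[
u_L(x,y_L^x)^2\le8L\sum_{j=1}^L\big(h_j(x)^2+h_j(y^x_{j-1})^2\big).
\]
We take expectations and sum over $x$. The sequence $(M_1,\ldots,M_L)$ is
good and the matrices $P_{M_j}$ are doubly stochastic, so \eqref{eq:h}
gives
\[
\frac1{2n}\sum_{x,y}u_L(x,y)^2
\le32L\big(\Ent(\varphi_0)-\Ent(\varphi_L)\big).
\]
With \eqref{eq:lsi}, we get
$\Ent(\varphi_L)\le CL\log n\,(\Ent(\varphi_0)-\Ent(\varphi_L))$, which
proves the lemma. \qed

\end{document}
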